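\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Beyond the first gap]{Beyond the first gap for almost Einstein scales and normal conformal Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

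\begin{abstract}
\v Silhan and Gregorovi\v c found the largest dimensions of the spaces of almost Einstein scales and of normal conformal Killing fields on a conformally nonflat manifold. We study all values of these two dimensions on simply connected manifolds. In every signature we give normal forms for the extremal structures and find the sharp bound for the remaining ones. In the Riemannian and Lorentzian signatures we list all pairs of dimensions that occur. For any fixed index we determine this list up to an error of lower order in the dimension. The examples are Ricci-flat Walker metrics and products of Ricci-flat cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,[g])$ be a smooth conformal manifold of signature $(p,q)$, where $p\le q$ and $n=p+q\ge3$. The Einstein metrics in $[g]$, first studied by Brinkmann \cite{Br}, correspond to the nowhere vanishing solutions of
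\[
(\na_a\na_b\si+\Rho_{ab}\si)_0=0 .
\]
Here $\Rho$ is the Schouten tensor and the subscript denotes the trace-free part. Arbitrary solutions are called \emph{almost Einstein scales}. Two of them give a conformal Killing field $\si\na\bar\si-\bar\si\na\si$. This field is \emph{normal} in the sense of Leitner \cite{Lei}, that is, its adjoint tractor is parallel. We write $d_{aE}$ and $d_{ncK}$ for the dimensions of the spaces of almost Einstein scales and of normal conformal Killing fields.

\emph{We always assume that $M$ is connected, simply connected and not conformally flat.} Put
\[
d_*=n-3\ \text{ if }p=0,\qquad d_*=n-2\ \text{ if }p=1,\qquad d_*=n-1\ \text{ if }p\ge2 .
\]
For $n\ge4$, the main theorem of \v Silhan and Gregorovi\v c \cite{SG} gives the sharp bounds $d_{aE}\le d_*$ and $d_{ncK}\le\binom{d_*}2$. This is an instance of the gap phenomenon, cf.\ \cite{KT}. Our first result identifies the cases of equality and finds the next gap.

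\begin{theorem}\label{gap}
Let $n\ge4$. Put $\varepsilon=0$ if $(p,q)=(0,4)$ or $p=2<q$, and $\varepsilon=1$ otherwise. One of the following holds.
\begin{enumerate}
\item $d_{aE}=d_*$ and $d_{ncK}=\binom{d_*}2$, and $[g]$ has the local normal form of Theorem \ref{forms}.
\item $d_{aE}<d_*$ and $d_{ncK}\le\binom{d_*-1}2+\varepsilon$.
\end{enumerate}
The bound in (2) is attained in every signature.
\end{theorem}

The full problem is to find all pairs $(d_{aE},d_{ncK})$. We express it through
\[
d=d_{aE},\qquad e=d_{ncK}-\tbinom d2,\qquad m=n+2-d .
\]
The \emph{excess} $e\ge0$ counts the normal fields that do not come from almost Einstein scales. For $b\ge0$ and $a\in\{0,1,2\}$ put $\nu(3b+a)=8b+6a$.

\begin{theorem}\label{lists}
Let $n\ge3$. A pair of integers $d,e\ge0$ occurs
\begin{enumerate}
\item in the Riemannian signature if and only if one of the following holds:
\begin{itemize}
\item $m-\nu(e)\ge5$,
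\item $m-\nu(e)\in\{0,4\}$ and $d,e\ge1$,
\item $m-\nu(e)=2$, $d\ge1$ and $3\nmid e$;
\end{itemize}
\item in the Lorentzian signature if and only if one of the following holds:
\begin{itemize}
\item $d\ge2$ and $e\le m-4$,
\item $d\le1$ and $m-\nu(e')\ge5$ for some nonnegative $e'\in\{e-1,e\}$.
\end{itemize}
\end{enumerate}
\end{theorem}

For example, the Lorentzian values of $d_{ncK}$ for $n=8$ are $0,1,\dots,8,10,11,15$. In higher index the excess can grow faster, and we determine the exact rate.

\begin{theorem}\label{rate}
Put $t=\min(p,d-1)$ and
\[
c=\begin{cases}
3/8&\text{if }t\le0,\ p\le2,\\
1/2&\text{if }t\le0,\ p\ge3,\\
1&\text{if }t=1,\\
1+\frac{t(t+1)}{3(t+2)}&\text{if }t\ge2 .
\end{cases}
\]
There is a constant $C$, depending only on $p$, with the following properties. Every conformal structure of signature $(p,q)$ satisfies $e\le cm+C$. Conversely, every pair of integers with $0\le d\le d_*$ and
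\[
0\le e\le cm-C\,m^{1-1/\max(t,1)}
\]
occurs in signature $(p,q)$.
\end{theorem}

We also prove an explicit bound, valid for $n\ge4$:
\begin{equation}\label{linear}
e\le\min(\bar d,p+1)\,(d_*-\bar d),\qquad \bar d=\max(d,1).
\end{equation}
In particular, $d_{aE}\le1$ forces $d_{ncK}\le n-2$ in every signature.

Several ingredients are known. The splitting of conformal holonomy is due to Armstrong \cite{Ar} and Leitner \cite{Lei}. The Riemannian parts of our theorems can essentially be read off from Armstrong's classification, although we do not use it; the main contribution here concerns indefinite metrics. The four-dimensional normal forms go back to \cite{Br}. The conformal holonomy of Ricci-flat metrics and pp-waves was studied by Leistner \cite{Ls}, and a Berger-type criterion for conformal holonomy is given in the recent preprint \cite{Be}. Fedorova and Matveev \cite{FM} and Matveev and Rosemann \cite{MR} obtained analogous lists for the projective degree of mobility. We follow them in counting parallel tensors block by block and in realizing the values on products of cones.

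Section \ref{conf} turns the problem into one about the holonomy algebra. Section \ref{upper} contains the upper bounds and the normal forms. The constants for $t\ge1$ come from an inequality for spaces of closed $2$-forms, Proposition \ref{core}. The examples are constructed in Section \ref{examples}.

\section{Conformal geometry}\label{conf}

\subsection{Notation and conventions}
We write $W$ and $Y_{cab}=2\na_{[a}\Rho_{b]c}$ for the Weyl and Cotton tensors. A subspace is \emph{null} if the metric vanishes on it. The \emph{index} of a nondegenerate space is the largest dimension of a null subspace, and the space is \emph{split} if the index is half its dimension. We identify $u\wedge v$ with the map $w\mapsto\ip{u,w}v-\ip{v,w}u$. The \emph{support} of an algebraic Weyl tensor is the orthogonal complement of its kernel. We need \cite[Theorem 3.1]{SG} in the following form.

\begin{lemma}\label{support}
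The support of a nonzero Weyl tensor has dimension at least $2$. It is null if its dimension is $2$, and degenerate if its dimension is $3$. Hence in signature $(p,q)$ the kernel has dimension at most $d_*-1$.
\end{lemma}

\begin{proof}
A tensor with support $\Sigma$ lies in $S^2\La^2\Sigma$. The trace of $(u\wedge v)^2$ is a nonzero multiple of $\ip{v,v}u^2-2\ip{u,v}uv+\ip{u,u}v^2$, and a nondegenerate $3$-space carries no nonzero Weyl tensor.
\end{proof}

\subsection{Tractor calculus and holonomy}
A metric $g\in[g]$ identifies standard tractors with triples $(\si,\mu^a,\tau)$, see \cite{BEG}. The tractor metric is $2\si\tau+\mu_a\mu^a$. The connection and its curvature are
\begin{align*}
\na_a(\si,\mu^b,\tau)&=(\na_a\si-\mu_a,\ \na_a\mu^b+\delta_a{}^b\tau+\Rho_a{}^b\si,\ \na_a\tau-\Rho_{ab}\mu^b),\\
\Om_{ab}(\si,\mu^c,\tau)&=(0,\ W_{ab}{}^c{}_d\mu^d+Y^c{}_{ab}\si,\ -Y_{cab}\mu^c).
\end{align*}
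For $X=(0,0,1)$, the map $v\mapsto\na_vX$ identifies $TM$ with $X^\perp/\R X$. So $\Om$ is a $2$-form on $X^\perp$. Its values annihilate $X$, and it satisfies the Bianchi identity
\[
\Om(u,v)w+\Om(v,w)u+\Om(w,u)v=0,\qquad u,v,w\in X^\perp .
\]
A conformal Killing field $k$ is normal if and only if $k^a\Om_{ab}=0$, see \cite{Go}.

Let $T\cong\R^{p+1,q+1}$ be the tractor space at a base point and $\h\ne0$ the holonomy algebra. Put
\[
E=T^{\h},\qquad A=\End_\h(T),\qquad \z=A\cap\La^2T .
\]
Since $M$ is simply connected,
\[
d=\dim E,\qquad d_{ncK}=\dim\z,\qquad e=\dim\z/\La^2E,\qquad m=\dim E^\perp .
\]
Moreover $E^\perp=\h T$, and $K\in\z$ lies in $\La^2E$ if and only if $KT\subseteq E$.

By a \emph{pair} $(X,\Om)$ we mean the parallel transport to $T$, along any path, of the tractor $X$ (in any scale) and of the curvature at a point of $M$. We write $N\subseteq T$ for the common kernel of the values of $\Om$. Then
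\begin{equation}\label{kernel}
E+AX\subseteq N .
\end{equation}
A statement holds for \emph{generic} null vectors, or generic pairs, if it holds whenever $X$ avoids some proper algebraic subset of the null cone. This cone is irreducible.

Prolong a path by the radial segments of a chart at its end point. The resulting map $x\mapsto\R X$ to the projectivized null cone is a local diffeomorphism at that point. So the vectors $X$ of the pairs near a given pair fill an open subset of the cone, and each pair is a limit of generic pairs. By the Ambrose--Singer theorem, \emph{the values of $\Om$ for generic pairs span $\h$}. In particular, a vector lying in $N$ for all generic pairs belongs to $E$.

\subsection{Elementary observations about the holonomy representation}

\begin{lemma}\label{rankone}
If $0\ne I\in E$ and $I\wedge v\in\z$, then $v\in E$.
\end{lemma}

\begin{proof}
By \eqref{kernel} we have $\ip{I,X}v\in N$, and generically $\ip{I,X}\ne0$.
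\end{proof}

Write $T=\bigoplus T_i$ as an orthogonal sum of nondegenerate invariant subspaces that admit no further such decomposition. We call them \emph{blocks}. Let $X_i$ be the components of $X$. Define $E_i,A_i,\z_i,d_i,e_i$ for $T_i$ as we did for $T$, and put $m_i=\dim T_i-d_i$. A block on which $\h$ acts trivially is a line. The other blocks are called \emph{curved}, and for them $E_i$ is null.

\begin{lemma}\label{blocks}
Suppose $A$ contains a symmetric element that is not a scalar. This holds, for instance, if $E\ne0$ or if there are several blocks. Then for a generic pair, $\Om$ extends to an $\h$-valued Weyl tensor $R$ on $T$ with kernel $N$, whose support lies in a subspace of signature $(p,q)$. Moreover $R=\sum R_i$, where $R_i$ is a Weyl tensor on $T_i$.

In all cases $d$, $e$ and $m$ are the sums of the $d_i$, $e_i$ and $m_i$, and curved blocks have dimension at least $5$.
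\end{lemma}

\begin{proof}
Let $a$ be such an element. Generically $\ip{aX,X}\ne0$, so $P=\{X,aX\}^\perp$ is a complement to $\R X$ in $X^\perp$. By \eqref{kernel}, the values of $\Om$ annihilate $P^\perp$. Hence we may take for $R$ the tensor $W$ on $P$, extended by zero.

Pair symmetry gives $R(T_i,T_j)=0$ for $i\ne j$. The Bianchi identity then gives $R(T_i,T_i)T_j=0$. Thus $R=\sum R_i$, and $\h$ is the direct sum of its restrictions to the blocks. So $(T_i\otimes T_j)^\h=E_i\otimes E_j$, which proves additivity. If $T_i\ne T$, then $X_i$ is generically a non-null vector in the kernel of $R_i$. So $R_i\ne0$ requires $\dim T_i\ge5$.
\end{proof}

The next lemma is a simple case of the algebra behind Boubel's description of parallel endomorphisms \cite{Bo}.

\begin{lemma}\label{commutant}
Let $T_i$ be a block that is not split. Each symmetric element of $A_i$ is a scalar plus a nilpotent element. Each element of $\z_i$ is nilpotent or has no real eigenvalue. The nilpotent elements of $\z_i$ form a subalgebra $\n_i$ of codimension $\kappa\in\{0,1,3\}$, and $\kappa+1$ divides the dimension of every $A_i$-module.
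\end{lemma}

\begin{proof}
The primary components of a symmetric element are invariant and orthogonal, so there is only one. A non-real eigenvalue would give a symmetric complex structure. This reverses the sign of the metric, so $T_i$ would be split. Hence for $K\in\z_i$ the element $K^2$ has a single eigenvalue $\lambda$. We have $\lambda\le0$, since otherwise $T_i$ is the sum of two null generalized eigenspaces of $K$.

It follows that the form $\tr(a^*b)$ on $A_i$ is positive semidefinite. Its kernel $J$ is the radical of $A_i$, and $J\cap\z_i=\n_i$. In $A_i/J$ the symmetric elements are scalars and $a^*a>0$ for $a\ne0$. So $A_i/J$ is a division algebra of dimension $\kappa+1$.
\end{proof}

\begin{lemma}\label{cyclic}
If $S$ is a nontrivial simple quotient of the $\h$-module $T$ and $D=\End_\h S$, then $\dim_DS\ge2$. A generic null vector $X$ generates the largest semisimple quotient of $T$ without trivial summands. In particular, all simple submodules contained in $X^\perp$ are trivial.
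\end{lemma}

\begin{proof}
The values of $\Om$ act $D$-linearly on $S$ and annihilate the image of $X$, which is generically nonzero. This proves the first claim.

We show that there is no surjection $\phi=(\phi_1,\phi_2,\phi_3):T\to S^3$. If $\ker\phi\ne0$, then generically $P=X^\perp$ maps onto $S^3$. If $\ker\phi=0$, then $A$ has an element satisfying no quadratic equation. Since $a^2-(a+a^*)a+a^*a=0$, not all symmetric elements are scalars. In this case we take $P=T$ and replace $\Om$ by $R$. In both cases the Bianchi identity holds on $P$, and $P$ is spanned by vectors annihilated by at least two of the $\phi_j$. Any two such vectors $u,v$ are annihilated by a common $\phi_j$. Then $\Om(u,v)\phi_j(w)=0$ for all $w\in P$. So $S$ is trivial, a contradiction.

Thus the $S$-isotypic part of the semisimple quotient is $S$ or $S^2$. The first case is clear. In the second, a vector fails to generate exactly when its two components are dependent over $D$. This defines an algebraic subset of $T$ of codimension $\dim S-\dim D$. The codimension is one only if $D=\R$ and $\dim S=2$. The subset is then a quadric of rank $4<\dim T$. So it never contains the null cone. For the last claim, a simple submodule $S\subseteq X^\perp$ gives the simple quotient $T/S^\perp\cong S^*$, in which $X$ maps to zero.
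\end{proof}

\section{The upper bounds}\label{upper}

\subsection{The second gap}
In this subsection $n\ge4$. Fix a generic pair with $W\ne0$, and put
\[
U=\z X\subseteq N\cap X^\perp,\qquad k=\dim U,\qquad s=\dim(U+E)/E .
\]

\begin{proposition}\label{orbit}
\begin{enumerate}
\item $k=\bar d-1+s\le\dim\ker W\le d_*-1$.
\item $e\le\min(\bar d,p+1)\,s$.
\item If $e>0$, then $d_{ncK}\le\binom k2+1$. If equality holds and $k\ge3$, then $s=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $U\cap E=E\cap X^\perp=(\La^2E)X$, which has dimension $\bar d-1$. It remains to show that $X\notin U$, for then $U$ embeds in $\ker W$. Suppose $X\in U$. By genericity there is a smooth family $K(\xi)\in\z$ with $K(\xi)\xi=\xi$ for null $\xi$ near $X$. Differentiation shows that $K=K(X)$ satisfies $Ku\equiv u$ modulo $U$ for all $u\in X^\perp$. For each value $h$ of $\Om$ and $u,w\in X^\perp$ we get
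\[
0=\ip{hKu,w}+\ip{hu,Kw}=2\ip{hu,w}.
\]
This contradicts $W\ne0$.

(2) The largest trivial quotient of $T/E$ is $T/(E+E^\perp)$. Its dimension is $\dim(E\cap E^\perp)\le\min(d,p+1)$. By Lemma \ref{cyclic}, $\min(\bar d,p+1)$ generic null vectors generate the largest semisimple quotient of $T/E$, and hence $T/E$ itself. The values of $K\in\z$ on these vectors, taken modulo $E$, determine $K$ modulo $\La^2E$.

(3) Let $\z_X=\{K\in\z:KX=0\}$. Each $K\in\z_X$ extends to a smooth family with $K(\xi)\xi=0$, and differentiation gives $KX^\perp\subseteq U$. So $Kv=\lambda(v)X$ for $v\in U^\perp$, with $\lambda$ linear. Now $\lambda(v)\ip{X,v}=\ip{Kv,v}=0$ and $X\notin U$, so $\lambda=0$. Thus $K\in\La^2U$, and $U'=\z_XT$ is an $\h$-invariant subspace of $U$.

The space $U$ itself is not invariant. Indeed, as $e>0$, there are $K\in\z$ and a value $h$ of the curvature of some pair with $hK\ne0$. The map $hK$ is symmetric and singular, so it is not a scalar. Hence $\ip{hKX,X}\ne0$ for generic $X$. We conclude that $\dim U'\le k-1$ and
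\[
\dim\z=k+\dim\z_X\le k+\tbinom{k-1}2=\tbinom k2+1 .
\]
If equality holds and $k\ge3$, then $\dim U'=k-1$ and $\La^2U'\subseteq\z$. By Lemma \ref{cyclic}, $U'\cap E\ne0$. Lemma \ref{rankone} now gives $U'\subseteq E$, so $s=1$.
\end{proof}

\begin{proof}[Proof of \eqref{linear} and of the bounds in Theorem \ref{gap}]
Parts (1) and (2) give $d\le d_*$ and \eqref{linear}. So $e=0$ if $d=d_*$ or $(p,q)=(0,4)$. If $d<d_*$, then $d_{ncK}\le\binom{d_*-1}2+1$. This is trivial for $e=0$ and follows from (3) otherwise.

Suppose equality holds and $p=2<q$. Then $k=n-2\ge3$, $s=1$ and $d=n-2$. So $\dim E^\perp=4$, and for generic $X$ the space
\[
\Sigma(X)=(E+\R X+\z X)^\perp\subseteq E^\perp\cap X^\perp
\]
is a plane. Whenever $R\ne0$, Lemma \ref{support} shows that $\Sigma(X)$ is the support of $R$ and is null. Hence $\Sigma(X)$ is null for generic $X$, and these planes span $\h T=E^\perp$.

Consider the rank of the metric on $E^\perp$. It is not zero, since $T$ has index $3$. If it is $1$ or $2$, the null vectors of $E^\perp$ lie in a union of two hyperplanes. By irreducibility of the null cone of $T$, all the planes $\Sigma(X)$ then lie in one hyperplane, which is impossible. Finally, let the rank be at least $3$. Since $X^\perp+E=T$, the spaces $E^\perp\cap X^\perp$ fill an open set of hyperplanes of $E^\perp$. They are therefore generically nondegenerate and contain no null plane. This is again a contradiction.
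\end{proof}

\begin{theorem}\label{forms}
Let $n\ge4$ and $d_{aE}=d_*$. Near each point of a dense open set, $[g]$ contains
\begin{enumerate}
\item for $p=0$, the product of a space of constant curvature $-\kappa$ and a $4$-dimensional metric $g_2$ with $\Ric=3\kappa g_2$, where $\kappa\in\{0,\pm1\}$;
\item for $p=1$, a metric $2\,\dd u\,\dd v+H(u,x^1,x^2)\dd u^2+\sum_{i=1}^{n-2}(\dd x^i)^2$ with $H$ harmonic in $x^1,x^2$;
\item for $p\ge2$, a metric $2\,\dd u^1\dd v_1+2\,\dd u^2\dd v_2+H(u^1,u^2)(\dd u^1)^2+\sum_{i=1}^{n-4}\pm(\dd x^i)^2$.
\end{enumerate}
Conversely, each of these metrics has $d_{aE}=d_*$ unless it is conformally flat.
\end{theorem}

\begin{proof}
Here $\dim E^\perp$ is $5$, $4$ or $3$, respectively. By Lemma \ref{support}, a generic nonzero $R$ has support $E^\perp\cap X^\perp$. These spaces fill an open set of hyperplanes of $E^\perp$. They are degenerate for $p=1$ and null for $p\ge2$. So $E\cap E^\perp$ has dimension $2$ for $p=1$ and dimension $3$ for $p\ge2$.

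Suppose $0\ne I\in E\cap E^\perp$. In the corresponding Ricci-flat scale, the elements of $E$ have the form $(\si,\na\si,0)$ with $\na\si$ parallel. These gradients form a space isometric to $E/\R I$, on which the metric has rank $n-4$. Splitting off a flat factor leaves a Ricci-flat $4$-metric. For $p=0$ this gives (1) with $\kappa=0$. For $p=1$ the $4$-metric has a parallel null vector field, so it is a vacuum pp-wave \cite{Br}. This gives (2). For $p\ge2$ it has two orthogonal parallel null fields $\partial_{v_i}=\na u^i$. So it equals $2\,\dd u^i\dd v_i+H_{ij}(u)\dd u^i\dd u^j$, and a substitution $v_i\mapsto v_i+f_i(u)$ removes $H_{22}$ and $H_{12}$.

In the remaining case $p=0$ and $T=E\oplus E^\perp$, and we argue as in \cite{Ar,Lei}. Write $X=X'+X''$ accordingly and choose the scale with $\ip{X'',X''}=\kappa=\pm1$. The middle slot $TM$ is then $\{X',X''\}^\perp$. Its intersections with $E$ and $E^\perp$ are parallel distributions of ranks $n-4$ and $4$, so locally $g=g_1\oplus g_2$. Differentiating $(1,0,0)=\frac\kappa2(X''-X')$ gives $\Rho=\frac\kappa2(g_2-g_1)$. As $W$ is supported on the second factor, (1) follows.

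The converse for (1) is the warped product construction of \cite[Section 4]{SG}. The metrics (2) and (3) are Ricci-flat. The constants and the coordinates with parallel differential give $d_*$ independent scales.
\end{proof}

\subsection{The Riemannian and Lorentzian signatures}

\begin{proposition}\label{lowindex}
Let $T_i$ be a curved block of index $r$.
\begin{enumerate}
\item If $r=0$, then $d_i=0$, $m_i\ge5$, $e_i\in\{0,1,3\}$, and $e_i+1$ divides $m_i$.
\item If $p\le1$, $r\ge1$ and $d_i\le1$, then $m_i\ge5$ and $e_i\le r-1$.
\item If $p=1$ and $d_i=2$, then $e_i\le m_i-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $r\le2$ and $\dim T_i\ge5$, Lemma \ref{commutant} applies. It gives (1), since $\n_i=0$ for a definite block. In the rest of the proof we work inside $T_i$.

\emph{The case $d_i=0$.} Suppose some symmetric element of $A_i$ is not a scalar. Then there is a symmetric $a\ne0$ in $A_i$ with $a^2=0$. Its image $L$ is null, so $\dim L\le2$. The nondegenerate tensor $a\in S^2L$ is invariant, so each element of $\h$ acts on $L$ either by zero or invertibly. Since $aX\in N$, we get $L\subseteq E_i=0$, a contradiction.

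Hence $K^2=-Q(K)$ for $K\in\z_i$, with a positive semidefinite quadratic form $Q$. A nonzero $K$ is either a multiple of a complex structure or has a null image of even dimension. Both are impossible for $r=1$. Let $r=2$ and $e_i\ge2$. Choose independent $Q$-orthogonal elements $K,K'$; they anticommute. We exclude three cases.
\begin{itemize}
\item If $Q(K),Q(K')>0$, we get a quaternionic structure, and $4$ divides $r$.
\item If $Q(K)=1$ and $Q(K')=0$, then $K'=\ell\wedge\ell'$. The isometry $K$ preserves the image of $K'$ and has determinant $1$ there. So $K$ also commutes with $K'$, which is absurd.
\item If $Q(K)=Q(K')=0$, all linear combinations are decomposable with null image. So $K=\ell\wedge\ell'$ and $K'=\ell\wedge\ell''$, where $\ell,\ell',\ell''$ span a null $3$-space.
\end{itemize}

\emph{The case $d_i=1$.} Let $E_i=\R I$. Generically $I$ and $X_i$ span a nondegenerate plane in the kernel of $R_i$. So $\dim T_i\ge6$ and $m_i\ge5$. Each $K\in\z_i$ preserves $\R I$ and is therefore nilpotent. It induces a map $\bar K$ on $I^\perp/\R I$, a space of index at most $1$. If $\bar K\ne0$, then $\bar K=\ell\wedge w$ with $\ell$ null and $w\perp\ell$ a unit vector. Thus $\h$ annihilates $\bar K^2=-\ell\otimes\ell$, and so $I\wedge\ell\in\z$. This contradicts Lemma \ref{rankone}. Hence $\bar K=0$, so $K=I\wedge v$, and $K=0$ by the same lemma.

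\emph{The case $d_i=2$.} Let $K\in\n_i$, and suppose $KE_i\ne0$. Then generically $X_i$ and $KX_i$ span $T_i/E_i^\perp$. So the kernel of $R_i$ contains a subspace of signature $(2,2)$, and its support is definite. The nilpotent skew map $K$ preserves this support and therefore annihilates it. Hence $KT_i\subseteq N$ for generic pairs. This gives $K\in\La^2E_i$, contrary to $KE_i\ne0$. So $KE_i=0$. Since $E_i^\perp/E_i$ is definite, we obtain $\n_i\subseteq E_i\wedge E_i^\perp$.

Take a generic pair with $R_i\ne0$. We claim that the map
\[
\z_i/\La^2E_i\to\ker R_i/(\R X_i\oplus E_i),\qquad K\mapsto KX_i,
\]
is injective. An element $K$ of its kernel has a real eigenvalue on $T_i/E_i^\perp$. So it is nilpotent and $KX_i\in E_i$. Choose a basis $I,I'$ of $E_i$ with $\ip{I,X}=0$ and $\ip{I',X}=1$, and write $K=I\wedge v+I'\wedge v'$. Then $v'\in E_i$, and Lemma \ref{rankone} gives $v\in E_i$. This proves the claim. The support of $R_i$ has dimension at least $3$ by Lemmas \ref{support} and \ref{blocks}. Hence $e_i\le\dim T_i-6=m_i-4$.
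\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{lists}]
Let $a$ and $b$ be the numbers of definite blocks with $e_i=1$ and $e_i=3$. These blocks contribute $e'=a+3b$ to $e$. Their contribution to $m$ is at least
\[
6a+8b=\nu(e')+10\lfloor a/3\rfloor .
\]

For $p=0$ we have $e=e'$. If there is another curved block, then $m\ge\nu(e)+5$. Otherwise $e\ge1$, and the timelike direction lies in a trivial block, so $d\ge1$. In this case $m-\nu(e)$ is even and nonnegative. It can equal $2$ only if $a\in\{1,2\}$.

For $p=1$, every curved block has $e_i\le m_i-4$, so $e\le m-4$. If $d\le1$, some curved block is indefinite. Such blocks contribute in total at most $1$ to $e$ and at least $5$ to $m$.
\end{proof}

\subsection{An inequality for closed 2-forms}\label{twoforms}
Let $L\subseteq E$ be null, with basis $I^0,\dots,I^t$, $t\ge1$. Let $\si^a=\ip{I^a,X}$ be the corresponding scales. On the dense open set where $X\notin L^\perp$, the space $L\cap X^\perp$ embeds in $X^\perp/\R X$. So $[\si^0:\dots:\si^t]$ is a submersion from this set to $\R P^t$.

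Let $y\in T$ satisfy $\h y\subseteq L$. Then $y$ extends to a tractor field with $\na y=\alpha_aI^a$, and so $\Om y=\om_aI^a$ with $\om_a=\dd\alpha_a$. The tuple $\om(y)=(\om_a)$ depends only on $y$, and vanishes exactly for $y\in E$. Since $\ip{\Om y,X}=0$, it satisfies
\begin{equation}\label{closed}
\dd\om_a=0,\qquad\si^a\om_a=0 .
\end{equation}
For such vectors $y_0,\dots,y_t$ we have
\begin{equation}\label{symmetric}
I^a\wedge y_a\in\z\iff\om_b(y_a)=\om_a(y_b)\ \text{ for all }a,b .
\end{equation}
For a space $F$ of solutions of \eqref{closed}, let $F^{(1)}$ be the space of symmetric matrices $(\om_{ab})$ whose rows all lie in $F$. Put $c_1=1$ and $c_t=1+\frac{t(t+1)}{3(t+2)}$ for $t\ge2$.

\begin{proposition}\label{core}
If $F$ is finite-dimensional, then $\dim F^{(1)}\le c_t\dim F$.
\end{proposition}

We use the argument behind the uniqueness of Harder--Narasimhan filtrations.

\begin{lemma}\label{HN}
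Let $\iota_a:\cB\to\cF$ be linear maps between finite-dimensional representations of a group, and suppose that their span is invariant. Let $\gamma>0$. If $\dim B\le\gamma\dim\sum_a\iota_aB$ holds for all invariant subspaces $B\subseteq\cB$, then it holds for all subspaces.
\end{lemma}

\begin{proof}
The function $\delta(B)=\dim B-\gamma\dim\sum\iota_aB$ satisfies $\delta(B+B')+\delta(B\cap B')\ge\delta(B)+\delta(B')$. So the sum of all subspaces maximizing $\delta$ also maximizes it, and this sum is invariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $\phi$ be a linear map on $2$-forms, applied entrywise. Its kernel on $F^{(1)}$ is $(F\cap\ker\phi)^{(1)}$. By induction on $\dim F$, it suffices to find $\phi$ with $\phi(F)\ne0$ and $\dim\phi(F^{(1)})\le c_t\dim\phi(F)$.

Near any chosen point $x$, a linear change of the $\si^a$ gives $[\si]=[1:u^1:\dots:u^t]$ with $u(x)=0$. The indices $i,j,k$ of tensors will run from $1$ to $t$. Then \eqref{closed} reads
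\begin{equation}\label{affine}
\om_0=-u^i\om_i,\qquad\dd\om_i=0,\qquad\dd u^i\wedge\om_i=0 .
\end{equation}

\emph{Step 1.} Suppose that some vector $\eta\in T_xM$ tangent to a fibre of $[\si]$ inserts nontrivially into an element of $F$. Let $\phi$ be this insertion. By \eqref{affine} and Cartan's lemma, $\phi(\om_0)=0$ and $\phi(\om_i)=s_{ij}\dd u^j$ with $s$ symmetric. So $\phi(F)\subseteq S^2\R^t$, and $\phi(F^{(1)})$ is a subspace of $S^3\R^t$ whose contractions lie in $\phi(F)$. As $S^3\R^t$ is irreducible under $GL(t)$, Lemma \ref{HN} applies with
\[
\gamma=\dim S^3\R^t/\dim S^2\R^t=(t+2)/3\le c_t .
\]

\emph{Step 2.} Otherwise all the forms are horizontal and closed. So they are locally pulled back from $\R^t$, and $t\ge2$. Let $\phi$ be the Taylor expansion at a point where some element of $F$ is nonzero. We omit the entries with an index $0$, since the other entries determine them. The rows of a matrix are then given by the maps
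\[
(\iota_j\om)_i=\om_{ij},\qquad\iota_0=-u^j\iota_j .
\]
Replace $\phi(F)$ and $\phi(F^{(1)})$ by the spans of their lowest order terms. This preserves the dimensions. As the $\iota_a$ are homogeneous, they still map the second space into the first. It therefore suffices to prove
\begin{equation}\label{poly}
\dim B\le c_t\dim\textstyle\sum_a\iota_aB
\end{equation}
for finite-dimensional $B\subseteq\cB$. Here $\cB$ is the space of symmetric matrices of closed polynomial $2$-forms with $\dd u^j\wedge\om_{ij}=0$.

\emph{Step 3.} Each element of $\cB$ has the form
\[
\om_{ij}=\dd(\Ga_{ijk}\dd u^k)
\]
with a symmetric polynomial tensor $\Ga$. To see this, use the Poincar\'e lemma to write successively $\om_{ij}=\dd\alpha_{ij}$ with $\alpha$ symmetric, $\alpha_{ij}\wedge\dd u^j=\dd\beta_i$, and $\beta_i\wedge\dd u^i=\dd(f_i\dd u^i)$. After subtracting $\dd f_i$ from $\beta_i$, we have $\beta_i=\beta_{ij}\dd u^j$ with $\beta_{ij}$ symmetric. Then $\alpha_{ij}-\dd\beta_{ij}=\Ga_{ijk}\dd u^k$ defines $\Ga$.

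Thus $\cB$ is the space of polynomial symmetric $3$-tensors modulo third derivatives of functions. The $\iota_a$ take values in the space $\cF$ of tuples $\dd(\Ga_{ij}\dd u^j)$, that is, of polynomial symmetric $2$-tensors modulo Hessians. In these terms $\iota_j$ is contraction with $\partial_j$, and $-\iota_0$ is contraction with the Euler field.

\emph{Step 4.} Apply Lemma \ref{HN} to the affine group, acting on tensors of bounded degree. We may then assume in \eqref{poly} that $B$ is invariant. By Pieri's rule, $\cB$ is the sum of the pairwise distinct irreducible $GL(t)$-modules $V(k,l)$ with highest weight vectors
\[
\Ga^{k,l}=(u^1)^{k-3}(\dd u^1)^{3-l}(u^1\dd u^2-u^2\dd u^1)^l,\qquad k\ge3,\quad1\le l\le3 .
\]
(The summands with $l=0$ are the third derivatives.) Since $\partial_2\Ga^{k,l}=-l\,\Ga^{k,l-1}$, the space $B$ contains $V(k,1)$ and $V(k,2)$ whenever it contains $V(k,3)$. Weyl's dimension formula
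\[
\dim V(k,l)=\frac{k-l+1}{k+1}\binom{k+t-1}k\binom{l+t-2}l
\]
gives
\[
\frac{\dim V(k,3)}{\dim V(k,1)+\dim V(k,2)}\le\frac{\binom{t+1}3}{t-1+\binom t2}=c_t-1 .
\]
So $\dim B\le c_t\dim B'$, where $B'$ is the sum of the summands of $B$ with $l\le2$. For $l=1,2$, the contraction of $\Ga^{k,l}$ with the Euler field is a nonzero highest weight vector of weight $(k,l)$. It is therefore not a Hessian. Hence $\iota_0$ is injective on $B'$, and \eqref{poly} follows.
\end{proof}

\subsection{Arbitrary signature}

\begin{proof}[Proof of the upper bound in Theorem \ref{rate}]
Definite blocks satisfy $e_i\le\frac38m_i$ by Proposition \ref{lowindex}(1). There are at most $p+1$ indefinite blocks, and the split ones have dimension at most $2p+2$. So it suffices to prove
\[
e_i\le cm_i+r(r-1)+3
\]
for a curved block of index $r\ge1$ that is not split.

If $\n_i\ne0$, Engel's theorem gives a nonzero vector in $\n_iT_i$ annihilated by $\n_i$, and such a vector is null. By induction, $\n_i$ preserves a complete flag in a null subspace $L\subseteq T_i$ of dimension $r$. It acts trivially on the definite space $(L^\perp\cap T_i)/L$. Write $L^\perp\cap T_i=L\oplus Z$. Then $B=\n_i\cap(L\wedge Z)$ has codimension at most $r(r-1)$ in $\n_i$, and $\dim Z\le m_i$. By Lemma \ref{commutant}, it remains to show that $\dim B\le c\dim Z$. We may assume $B\ne0$.

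We have $BT=L_0\oplus Z_0$ with $L_0\subseteq L$ and $Z_0\subseteq Z$. This space and its radical $L_0$ are $\h$-invariant. So $\h$ acts on $Z_0\cong BT/L_0$, preserving a definite metric. Let $a=\sum K_j^2\in A$, where the $K_j$ form a basis of $B$. Then $\ip{\cdot,a\,\cdot}$ induces an invariant definite metric on $T/L_0^\perp=L_0^*$. Hence both modules are semisimple. Write $L_0=L_1\oplus L_2$ and $Z_0=Z_1\oplus Z_2$, where $L_1$ and $Z_1$ are the trivial parts. Then $B$ embeds in
\[
(L_0\otimes Z_0)^\h=(L_1\otimes Z_1)\oplus\Hom_\h(L_2^*,Z_2).
\]

Consider the second summand. Lemma \ref{blocks} applies, and $\ip{R(u,v)w,az}$ is an algebraic curvature tensor. It therefore descends to $L_0^*$. As in the proof of that lemma, $\h$ acts on $L_0^*$ as the direct sum of its restrictions to the simple summands. So the simple summands $S$ of $L_2^*$ are pairwise non-isomorphic. By Lemma \ref{cyclic} they satisfy $\dim S\ge2\dim\End_\h S$. If $p\le2$, then $\dim S\le3$, and the definite metric forces $\dim S=3$ and $\End_\h S=\R$. Thus the second summand has dimension at most $\frac12\dim Z_2$, and at most $\frac13\dim Z_2$ if $p\le2$. In all cases this is at most $c\dim Z_2$.

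The projection of $B$ to the second summand has kernel $B_1=B\cap(L_1\wedge Z_1)$. As $L_1\subseteq E$ is null, $\dim L_1\le t+1$. Also $Z\cap E=0$, since $E_i$ is null. If $\dim L_1\le1$, then $B_1=0$ by Lemma \ref{rankone}. Otherwise write $L_1+B_1T=L_1\oplus Z'$ with $Z'\subseteq Z_1$. This space is invariant and $\h Z'\subseteq L_0$, so $\h Z'\subseteq L_1$. By \eqref{symmetric}, $B_1$ embeds in $\om(Z')^{(1)}$. As $c_t$ increases with $t$, Proposition \ref{core} gives $\dim B_1\le c\dim Z_1$.
\end{proof}

\section{Realization by Walker metrics and products of cones}\label{examples}

\subsection{Walker metrics}\label{walker}
For $1\le t\le p$, consider the metric
\[
g=2\sum_{i=1}^t\dd u^i\dd v_i+\sum_{\alpha=1}^{n-2t}\pm(\dd x^\alpha)^2+2H_{ij}(u,x)\,\dd u^i\dd u^j
\]
of signature $(p,q)$. The fields $\partial_{v_i}$ are parallel, and
\[
\na\partial_\alpha=\partial_\alpha H_{ij}\,\dd u^j\otimes\partial_{v_i},\qquad\Ric=-\sum_\alpha\pm\partial_\alpha^2H_{ij}\,\dd u^i\dd u^j .
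\]
We take $H$ affine in each single variable $x^\alpha$, so that $g$ is Ricci-flat. The tractors of the scales $1,u^1,\dots,u^t$ span a null space $L\subseteq E$. The tractors $y_\alpha=(0,\partial_\alpha,0)$ span $L^\perp/L$ and are parallel modulo $L$. In the notation of Section \ref{twoforms},
\[
\om_i(y_\alpha)=\dd(\partial_\alpha H_{ij}\,\dd u^j).
\]
Let $F$ be the span of the tuples $\om(y_\alpha)$.

\begin{proposition}\label{count}
Suppose that the nonzero tuples $\om(y_\alpha)$ are linearly independent, and that all $\dd u^i$ vanish on the common kernel of the forms $\om_j(y_\alpha)$. Then $m=t+1+\dim F$ and $e=\dim F^{(1)}$.
\end{proposition}

\begin{proof}
The second assumption shows that the $\dd u^i$ vanish on $\ker W$. Hence $N\subseteq\R X+L^\perp$. The lines $\R X$ fill an open set of lines in $T/L^\perp$, so \eqref{kernel} gives $E\subseteq L^\perp$. Thus $E$ is spanned by $L$ and the $y_\alpha$ with $\om(y_\alpha)=0$. This gives $m$.

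These $y_\alpha$ span trivial blocks, which do not affect $e$. We discard them, so that $E=L$. By \eqref{kernel}, each $K\in\z$ acts on $T/L^\perp$ by a scalar $\lambda$. The elements of $\h$ induce maps $T/L^\perp\to L^\perp/L$ which commute with $K$ and whose images span $L^\perp/L$. So $K$ acts by $\lambda$ on this nonzero nondegenerate space, and $\lambda=0$. Hence $K\in L\wedge L^\perp$, and \eqref{symmetric} completes the proof.
\end{proof}

\underline{I.\ Plane waves.} Let $0\le e'\le s-2$. Choose exponents $0=j_1<\dots<j_{s-1}$ so that exactly $e'$ of the successive differences equal $1$. Put
\begin{equation}\label{wave}
H_{11}=x^s\sum_{\alpha<s}(u^1)^{j_\alpha}x^\alpha ,
\end{equation}
with all other $H_{ij}$ zero. Through the entry $\om_1$, the space $F$ has the basis
\[
(u^1)^{j_\alpha}\dd x^s\wedge\dd u^1\quad(\alpha<s),\qquad\sum_{\alpha<s}(u^1)^{j_\alpha}\dd x^\alpha\wedge\dd u^1 .
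\]
So $F^{(1)}\cong\{\om\in F:u^1\om\in F\}$ has dimension $e'$. We apply Proposition \ref{count} with $t=1$ and $s=m-2$. It shows that \emph{all pairs with $d\ge2$ and $0\le e\le m-4$ occur in every indefinite signature}. This gives the examples for Theorem \ref{lists}(2) with $d\ge2$ and for Theorem \ref{rate} with $t=1$.

\medskip
\underline{II.\ Theorem \ref{rate} for $t\ge2$.} For $D\ge1$, let $\cF_D\subset\cF$ and $\cB_D\subset\cB$ be given by the tensors $\Ga$ of degree at most $D$. Then $\cB_{D-1}\subseteq\cF_D^{(1)}\subseteq\cB_D$. Counting polynomial tensors modulo derivatives of functions, we find
\begin{align*}
f_D&:=\dim\cF_D=\bigl(\tbinom{t+1}2-1\bigr)D^t/t!+O(D^{t-1}),\\
b_D&:=\dim\cF_D^{(1)}=\bigl(\tbinom{t+2}3-1\bigr)D^t/t!+O(D^{t-1}).
\end{align*}
The ratio of the leading coefficients is $c_t$.

Add to \eqref{wave} the tensor $\sum_\beta x^{s+\beta}\Ga^\beta_{ij}(u)$, where the $\Ga^\beta$ represent a basis of $\cF_D$. All the forms $\dd u^i\wedge\dd u^j$ occur as entries in $\cF_D$, so Proposition \ref{count} applies. The two parts of $F$ consist of forms of the types $\dd x\wedge\dd u$ and $\dd u\wedge\dd u$, so $F^{(1)}$ splits accordingly. For every $d\ge t+1$ we obtain
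\[
m=t+1+f_D+s,\qquad e=b_D+e',\qquad0\le e'\le s-2 .
\]

Now let $0\le e\le c_tm-Cm^{1-1/t}$ with $C$ large; this forces $m$ to be large. By I we may assume $e>m-4$. Take the largest $D$ with $b_D\le e$. Then $e'=e-b_D=O(m^{1-1/t})$, whereas
\[
s=m-t-1-f_D\ge m-e/c_t-O(m^{1-1/t})\ge\bigl(C/c_t-O(1)\bigr)m^{1-1/t}.
\]
So $s\ge e'+2$ for large $C$, and the pair $(d,e)$ occurs.

\subsection{Products of cones}
By a \emph{cone} we mean an analytic Ricci-flat metric $\epsilon\,\dd s^2+s^2h$ with \emph{sign} $\epsilon=\pm1$. Locally this is the same as an analytic Ricci-flat metric with a non-null field $X=s\partial_s$ such that $\na X=\mathrm{id}$. If a cone has $d'$ independent local parallel vector fields and $\binom{d'}2+e'$ independent local parallel $2$-forms, we call $(d',e')$ its \emph{type}. The following construction is due to Gover and Leitner \cite{GL}.

\begin{lemma}\label{product}
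Consider a product of cones, not all of the same sign, with total signature $(p+1,q+1)$. It determines a local conformal structure of signature $(p,q)$ for which $(d,e)$ is the sum of the types.
\end{lemma}

\begin{proof}
Let $X=\sum X_i$. Inside the hypersurface $\ip{X,X}=0$, take a small hypersurface $M$ transverse to $X$, with the induced metric. The product is a Ricci-flat ambient metric for $M$. By \cite{CG}, its tangent bundle and Levi-Civita connection restrict to the tractor bundle and the normal tractor connection of $M$. The commuting fields $X$ and $X_1$ span a complement to $TM$ and insert trivially into the curvature. So parallel tensors along $M$ extend to parallel tensors near $M$. Finally, types are additive under products.
\end{proof}

We use five kinds of cones. Note that the curvature of a cone has kernel $\R X\oplus\ker W_h$. A parallel $2$-form $K$ is determined by the Killing field $KX$ of $h$, which lies in $\ker W_h$.

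(a) \emph{Lines} of either sign have type $(1,0)$.

(b) \emph{Type $(0,0)$ occurs in every dimension $k\ge5$ and every signature.} Let $h$ be the Einstein product of two space forms of dimensions $2$ and $k-3$, with $\Ric=\epsilon(k-2)h$. Its Weyl tensor acts by a nonzero scalar on mixed bivectors, so $\ker W_h=0$.

(c) \emph{Riemannian cones with holonomy $SU(k)$, $k\ge3$, and $Sp(k)$, $k\ge2$,} exist \cite{BG}. They have types $(0,1)$ and $(0,3)$ and dimensions $2k$ and $4k$. Hence a product of such cones of total dimension $\nu(e)$ has type $(0,e)$.

(d) \emph{Type $(0,1)$ occurs in signature $(2,k-2)$ for all $k\ge5$.} Take $\epsilon=-1$ and the Kaigorodov metric
\[
h=z^{-2}\Bigl(2\,\dd u\,\dd v+z^{k-2}\dd u^2+\dd z^2+\sum_{i=1}^{k-4}(\dd x^i)^2\Bigr).
\]
It satisfies $\Ric=-(k-2)h$ and $\ker W_h=\R\partial_v$. The Killing field $\partial_v$ lies in the kernel of the curvature of the cone, so its derivative is a parallel $2$-form. The only Killing fields $f\partial_v$ have constant $f$, so this form is unique up to a multiple. A parallel vector field is the gradient of a function $sf$ with $\na\na f=fh$ and $\na f\in\ker W_h$. Then $f=f(u)$, and the $zz$-component of the equation gives $f=0$.

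(e) \emph{In signature $(4,4j+6)$, $j\ge3$, there are cones of both signs and of type $(0,e_j)$ with $e_j\ge2j$.} On $\{u^1\ne0\}\subset\mathbb C^2$ put $\Psi=|u^1|^2\exp|u^2/u^1|^2$. This is the potential of a K\"ahler surface $S$ with
\[
\Delta=\det(\Psi_{a\bar b})=\exp(2|u^2/u^1|^2).
\]
So the canonical bundle of $S$ is not flat. Moreover $S$ has no parallel vector field. Indeed, such a field and the Euler field would generically span $TS$ over $\mathbb C$, and both lie in the kernel of the curvature.

With further complex coordinates $v^a$, $y_a^\mu$ ($1\le\mu\le j$) and $x$, consider the potential
\[
\Phi=2\operatorname{Re}(v^a\Psi_a)+\sum_\mu\Psi^{a\bar b}y^\mu_a\bar y^\mu_b+\Delta^{j-2}|x|^2 .
\]
Its complex Hessian is block anti-triangular, with determinant $\Delta^2\Delta^{-j}\Delta^{j-2}=1$. So it defines a Ricci-flat pseudo-K\"ahler metric of signature $(4,4j+6)$. Since $\Phi(\lambda\,\cdot)=|\lambda|^2\Phi$ for $\lambda\in\mathbb C^*$, the Euler field satisfies $\na X=\mathrm{id}$. Its squared length is proportional to $\Phi$ and takes both signs.

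For every holomorphic coordinate $w$, the form $\partial\Phi_{\bar w}$ is dual to $\partial_{\bar w}$. It is thus parallel in the $(1,0)$-directions. Therefore the holomorphic forms
\[
\dd u^a\wedge\dd y^\mu_a=\sum_b\partial\Phi_{\bar v^b}\wedge\partial\Phi_{\bar y_b^\mu}
\]
are parallel. Their real and imaginary parts give $2j$ parallel $2$-forms.

For the same reason the flag $\ip{\dd u}\subset\ip{\dd u,\dd y,\dd x}\subset\La^{1,0}$ is parallel. The forms $\Psi_{a\bar b}\dd u^a$, $\Psi^{a\bar b}\dd y^\mu_a$ and $\Delta^{j-2}\dd x$ are $(1,0)$-parallel in its graded pieces. So the first piece is the pullback of $\La^{1,0}S$, and the third is its conjugate dual. The second is the sum of the pullbacks of $j$ copies of $T^{1,0}S$ and of the $(j-2)$-th power of the canonical bundle. None of these has a parallel section. Hence there is no parallel vector field.

Applying the upper bound in Theorem \ref{rate} to the product with a line, we also get $e_j=2j+O(1)$.

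\subsection{The remaining examples}

\mbox{}\par\nopagebreak
\underline{I.\ Theorem \ref{lists}.} Let $p=0$, and start from the cones (c) of total dimension $\nu(e)$. If $m-\nu(e)\ge5$, add $d$ spacelike lines and a Lorentzian cone (b) of sign $-1$ and dimension $m-\nu(e)$. In the other cases, enlarge one cone (c) by $m-\nu(e)$ dimensions, and add one timelike and $d-1$ spacelike lines.

Let $p=1$ and $d\le1$. Take the cones (c) of total dimension $\nu(e')$ and $d$ spacelike lines. Add a cone of index $2$, sign $-1$ and dimension $m-\nu(e')$. It is of kind (b) if $e=e'$ and of kind (d) if $e=e'+1$.

Lemma \ref{product} applies unless there is a single factor. This leaves the pair $(0,0)$ and the Lorentzian pair $(0,1)$.

For $(0,0)$ and $n\ge4$ take $S^2\times\R^{p,q-2}$. It has $\ker W=0$ and $Y=0$, and it is not Einstein. For $n=3$ we always have $d=0$, since Einstein $3$-metrics are conformally flat. Here take any metric whose Cotton tensor, viewed as an endomorphism, is invertible at a point.

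For $(0,1)$ take
\[
g=2\,\dd u\,\dd v+\exp(x^1)\dd u^2+\sum_{i=1}^{n-2}(\dd x^i)^2 .
\]
Here $Y$ is a nonzero multiple of $\dd u\otimes(\dd u\wedge\dd x^1)$, and $\partial_v$ is normal. For $n=3$ the upper bound gives $e=1$. For $n\ge4$ we have $\ker W=\R\partial_v$. For a parallel tractor $I$ with scale $\si$, the equation $\Om I=0$ gives $\partial_v\si=0$, and then $\na\na\si+\Rho\si=0$. In particular
\[
\partial_1^2\si=0,\qquad2\,\partial_u^2\si=\exp(x^1)\bigl(\tfrac1{n-2}\si-\partial_1\si\bigr).
\]
These equations force $\si=0$. So $d=0$, and $e=1$ by Proposition \ref{orbit}.

\medskip
\underline{II.\ Theorem \ref{rate} for $t\le0$.} If $p\le2$, take the cones (c) of total dimension $\nu(e)\le\frac83e+7$. If $p\ge3$, take a cone (e) with $0\le e-e_j=O(1)$ and the cones (c) of total dimension $\nu(e-e_j)$; for bounded $e$, use (c) alone. In both cases we obtain type $(0,e)$ in dimension at most $e/c+O(1)$. Add $d$ spacelike lines. If $e\le cm-C$ with $C$ large, the remaining dimension and signature can be filled by two cones (b), in such a way that both signs occur in the product. Now apply Lemma \ref{product}.

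\medskip
\underline{III.\ Sharpness in Theorem \ref{gap}.} For $p\le1$ this follows from Theorem \ref{lists}. For $p=2<q$, use the plane wave with $m=4$ and $e=0$ from Section \ref{walker}.

For $p\ge3$, take the product of a flat space of dimension $n-6$ with
\[
2\,\dd u\,\dd v+2\,\dd x^1\dd y^1+2\,\dd x^2\dd y^2+(x^1+ux^2)^2\dd u^2 .
\]
This metric is Ricci-flat, with curvature a nonzero multiple of $(\dd u\wedge(\dd x^1+u\,\dd x^2))^2$. The images of $\Om$ span the tractors of the scales $1,u,x^1,x^2$, so $m=4$. The space $E$ is spanned by these four scales and the flat coordinates. The Killing field $u\partial_{x^1}-\partial_{x^2}-y^1\partial_v$ is normal. It does not come from $\La^2E$, whose fields have no $\partial_{x^2}$-component. So $d_{ncK}=\binom{n-2}2+1$.

In signature $(2,2)$, take $2\,\dd u\,\dd v+2\,\dd x\,\dd y+x^2y\,\dd u^2$. Its Weyl and Cotton tensors are nonzero multiples of $y(\dd u\wedge\dd x)^2$ and $\dd u\otimes(\dd u\wedge\dd x)$. So the conformal Killing fields $\partial_v$ and $v\partial_v+y\partial_y$ are normal. They do not commute, whereas for $d=3$ the space $E$ is null and $\z=\La^2E$ is abelian. Hence $d<3$ and $d_{ncK}=2$.

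This completes the proofs of Theorems \ref{gap}, \ref{lists} and \ref{rate}.

\section{Final comments and open questions}

\v Silhan and Gregorovi\v c ask whether their three indefinite examples in dimensions $3$ and $4$ are locally unique \cite[Section 5]{SG}. They are not, because the normal forms contain an arbitrary function. For instance, take $H=\operatorname{Re}(x^1+ix^2)^3$ in Theorem \ref{forms}(2) and $H=(u^2)^3$ in Theorem \ref{forms}(3). The Weyl tensor then has zeros, while in their examples it has none. In dimension $3$ the same argument applies to the Cotton tensor of $2\,\dd u\,\dd v+\dd x^2+x^4\dd u^2$.

For $p\ge2$ we have not found the exact list of pairs $(d,e)$. Theorem \ref{rate} leaves undecided a range of values of $e$ of bounded length if $t\le1$, and of length $O(m^{1-1/t})$ if $t\ge2$. In the latter case the main open question is an isoperimetric one: what is the largest dimension of $F^{(1)}$ for a space $F$ of solutions of \eqref{closed} of given dimension? It would also be interesting to know which pairs occur on closed manifolds.

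\end{document}
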